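\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Multi-dimensional diffusions and Gaussian white noise:\\ comparison without smoothness and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
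A trajectory $(X_t:0\le t\le T)$ of the $d$-dimensional diffusion
\[
dX_t=b(X_t)dt+dW_t,
\]
with bounded, measurable and periodic drift $b$, is compared with the observation of $b$ in Gaussian white noise. No smoothness is assumed. In every dimension and for every $\eps>0$, the trajectory is shown to dominate white noise of sample size $T^{1-\eps}$: the mean of any bounded white noise statistic can be estimated from the trajectory with an error much smaller than the standard deviation of that statistic. The reverse domination, with sample size $T^{1+\eps}$, holds for all $\eps>0$ if and only if $d\le4$. Hence for $d\le4$ the two models have the same minimax exponent for every class of drifts and every bounded Hilbert space valued functional, and for $d\ge5$ the diffusion is strictly more informative. In particular, linear functionals of a bounded drift can be estimated at rate $T^{-1/2+o(1)}$ in all dimensions. The main tool is a bias correction of arbitrary order, built from stochastic integrals that are orthogonal to harmonic functions.
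\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$, let $b$ be a periodic vector field, and suppose that the solution of
\begin{equation}\label{sde}
dX_t=b(X_t)dt+dW_t,\qquad X_0=x_0,
\end{equation}
is observed up to time $T$. Nonparametric inference on $b$ is guided by the principle that this problem resembles the Gaussian white noise model
\begin{equation}\label{wn}
dY(x)=b(x)dx+n^{-1/2}d\mathbb W(x),\qquad x\in\T^d,
\end{equation}
with $n\approx T$. We determine how far the principle is true, at the level of polynomial rates, when $b$ is only assumed to be bounded.

For $d=1$ local times lead to a detailed theory \cite{K04}, which includes asymptotic equivalence with a Gaussian model in the sense of Le Cam \cite{DR06}. For $d\ge2$ the closest result to ours is due to Dalalyan and Rei\ss\ \cite{DR07}, who prove local asymptotic equivalence for gradient drifts. Their neighbourhoods can be reached by estimators when the H\"older smoothness exceeds $(d-1+\sqrt{2(d-1)^2-1})/2$, and they leave lower smoothness open. Even in regression and density estimation, Le Cam equivalence \cite{BL96,N96} fails without enough smoothness \cite{BZ98}.

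Other results treat one problem at a time. Strauch \cite{S15,S16} gives sharp adaptive estimators in $L^2$ and pointwise loss. Nickl and Ray \cite{NR20}, whose setting we adopt, allow non-gradient drifts and prove Bernstein--von Mises theorems for $b$ in Besov spaces of negative order. Their $\sqrt T$-rate needs a smooth drift and $d\le3$, because of a semiparametric bias caused by the unknown invariant density $\mu_b$. Giordano and Ray \cite{GR25} cover functionals of reversible diffusions in all dimensions, with smoothness above $d$ for Gaussian priors. One might expect restrictions of this kind to be necessary. The trajectory gives direct access to $b\mu_b$ and $\mu_b$, and $b$ is their ratio. In the analogous problem for independent observations, the mean response with missing data, minimax rates are polynomially slower than $n^{-1/2}$ once the dimension is large relative to the smoothness \cite{RTLV09}.

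We show that no such loss occurs for diffusions. In every dimension, each bounded statistic of \eqref{wn} with $n=T^{1-\eps}$ has a counterpart computed from $X$ that is at least as accurate (Theorem \ref{t1}). The counterpart does not depend on the class of drifts or on the target of inference. If $d\le4$, each bounded statistic of $X$ also has a counterpart in \eqref{wn} with $n=T^{1+\eps}$ (Theorem \ref{t2}), so that lower bounds transfer as well. If $d\ge5$ this is false (Theorem \ref{t3}). The threshold can be understood as follows. A trajectory detects correlations of the drift at distance $r$ once $Tr^2\gg1$. At the resulting resolution $r=T^{-1/2}$ its occupation density has peaks of order $T+r^{2-d}$, and this is $O(T)$ exactly when $d\le4$.

The main work is to construct estimators of $\int\varphi\cdot b\,dx$ whose bias is smaller than any power of $T$. We expand the mean of a short-time statistic in powers of $b$ and estimate the terms one after another. This is the plan behind higher order influence functions \cite{RLTV08}. Here, however, the kernels of the expansion are singular, and independent pieces of the trajectory rarely come close enough to each other to estimate them. We therefore measure all the small-scale factors of a term during a single passage of the path. The noise in one measurement then influences where the next begins. We remove this effect by using test fields orthogonal to harmonic functions, and we control the variance by organising the measurements in a tree of nested balls.

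The step from linear functionals to arbitrary statistics rests on the classical fact that Gaussian and Poisson variances are both Fock space norms \cite{J97,LP11}. For unbiased polynomial estimators in white noise see \cite{N00}, and for a comparison of Poisson and Gaussian channels see \cite{TP23}. The proof of Theorem \ref{t2} uses a delayed version of the likelihood and an energy inequality in Fock space. It stops the path when its occupation measure becomes too large, an idea taken from \cite{DR07}.

\section{Main results}

\subsection{Basic notation and definitions}

Functions on the torus $\T^d=\R^d/\Z^d$ are identified with periodic functions on $\R^d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the $L^2$-product and norm of vector or tensor fields with respect to Lebesgue measure. The open ball with centre $z$ and radius $r$ is $U(z,r)$, and $U_r=U(0,r)$. The symbol $\lesssim$ denotes an inequality up to a constant factor. We fix a known $B>0$ and set
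\[
\cB=\{b:\T^d\to\R^d\text{ Borel},\ \|b\|_\infty\le B\}.
\]
By Girsanov's theorem, \eqref{sde} has a unique weak solution for $b\in\cB$. Its law on $[0,T]$ is $P_b$, with expectation $E_b$, and the diffusion experiment is $\sD_T=(P_b:b\in\cB)$. In the white noise experiment $\sG_n=(Q_b:b\in\cB)$ one observes
\[
Y(\varphi)=\langle b,\varphi\rangle+n^{-1/2}\mathbb W(\varphi),\qquad\varphi\in L^2(\T^d,\R^d),
\]
where $\mathbb W$ is an isonormal Gaussian process. We write $Q\psi=\int\psi\,dQ$.

\subsection{Comparison of the two experiments}

\begin{definition}\label{def}
Let $\mathsf E=(P_b:b\in\cB)$ and $\mathsf F=(Q_b:b\in\cB)$ be any two experiments. We say that $\mathsf E$ \emph{dominates} $\mathsf F$ with error $\lambda$, and write $\mathsf E\succeq_\lambda\mathsf F$, if there are a linear map $\psi\mapsto\tilde\psi$ from bounded real statistics of $\mathsf F$ to randomised statistics of $\mathsf E$, and events $A_b$, such that for all $b\in\cB$ and all $\psi$,
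\begin{equation}\label{dom}
P_b(A_b^c)\le\lambda,\qquad P_b\big[(\tilde\psi-Q_b\psi)^21_{A_b}\big]\le\lambda\Var_{Q_b}\psi .
\end{equation}
\end{definition}

Thus $\tilde\psi$ keeps the bias of $\psi$ and has smaller fluctuations. When $\psi$ is an indicator function, \eqref{dom} says that the probability of any given event in $\mathsf F$ can be estimated from $\mathsf E$.

\begin{theorem}\label{t1}
Let $d\ge1$ and $0<\eps<1$. There is $c>0$ such that, for all large $T$,
\[
\sD_T\succeq_{T^{-c}}\sG_{T^{1-\eps}} .
\]
Neither the constants nor the map $\psi\mapsto\tilde\psi$ depend on $x_0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $d\le4$ and $\eps>0$. There is $c>0$ such that, for all large $T$,
\[
\sG_{T^{1+\eps}}\succeq_{T^{-c}}\sD_T .
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $d\ge5$ and $0<\eps<1/8$. There are finite sets $\Theta_T\subset\cB$ such that, for testing $b=0$ against $b\in\Theta_T$, the minimax sum of the two error probabilities tends to $0$ in $\sD_T$ and to $1$ in $\sG_{T^{1+\eps}}$. In particular, $\sG_{T^{1+\eps}}$ does not dominate $\sD_T$ with error tending to zero.
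\end{theorem}

\begin{remark}
The theorems identify polynomial rates. They do not give logarithmic factors, sharp constants or limit distributions, and Definition \ref{def} does not assert that a Le Cam deficiency is small. We do not know the smallest factor that can replace $T^\eps$. The estimators in the proofs are not designed for computation.
\end{remark}

\subsection{Consequences for minimax rates}

Let $\Theta\subset\cB$ be any set and let $\theta$ be any bounded map from $\Theta$ to a separable Hilbert space. It need not be linear or continuous. Let $\mathcal R(\mathsf E)$ be the minimax risk over $\Theta$ for the loss $\|\hat\theta-\theta(b)\|^2$ in the experiment $\mathsf E$, and define the minimax exponents
\[
\mathfrak e_{\sD}=\liminf_{T\to\infty}\frac{-\log\mathcal R(\sD_T)}{\log T},\qquad
\mathfrak e_{\sG}=\liminf_{n\to\infty}\frac{-\log\mathcal R(\sG_n)}{\log n}.
\]

\begin{corollary}\label{c1}
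(i) In every dimension $\mathfrak e_{\sD}\ge\mathfrak e_{\sG}$, and equality holds if $d\le4$.

(ii) If two sequences of subsets of $\cB$ can be tested consistently against each other in $\sG_{T^{1-\eps}}$, then the same is true in $\sD_T$. If $d\le4$ and they can be tested consistently in $\sD_T$, then the same is true in $\sG_{T^{1+\eps}}$.
\end{corollary}

\begin{proof}
For (ii), replace a test $\psi$ by $1\{\tilde\psi>1/2\}$.

For (i), let $\mathsf E\succeq_\lambda\mathsf F$. We project all estimators onto a ball containing the range of $\theta$. Let $\hat\theta$ be an estimator in $\mathsf F$ with risk $r_b^2$ at $b$; by convexity we may take it non-randomised. Apply \eqref{dom} to its coordinates and sum. By Markov's inequality, this gives an estimator in $\mathsf E$ that is within $2r_b$ of $\theta(b)$ with probability at least $1-2\lambda$.

Next use the median device of \cite{NY83}. Repeat $\mathsf E$ a fixed number $k$ of times, and select the estimate $\tilde\theta$ that is the centre of the smallest ball containing more than half of the $k$ estimates. Then
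\begin{equation}\label{boost}
P_b\big(\|\tilde\theta-\theta(b)\|>6r_b\big)\le(8\lambda)^{k/2}.
\end{equation}
For the diffusion, the repetitions are consecutive pieces of the path, and \eqref{boost} follows from the Markov property and uniformity in $x_0$. For white noise, $\sG_{kn}$ can be split by randomisation into $k$ independent copies of $\sG_n$. Theorem \ref{t1} therefore gives
\[
\mathcal R(\sD_{kT})\lesssim\mathcal R(\sG_{T^{1-\eps}})+T^{-ck/2},
\]
and for $d\le4$ Theorem \ref{t2} gives $\mathcal R(\sG_{kT^{1+\eps}})\lesssim\mathcal R(\sD_T)+T^{-ck/2}$. Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

Since \eqref{boost} holds for each $b$ separately, adaptive estimators remain adaptive. The next corollary shows that the rate obtained in \cite{NR20} for smooth drifts and $d\le3$ persists, up to $T^\eps$, without either restriction. Here $B^\rho_{1\infty}$ is the usual Besov space on $\T^d$, see \cite{GN16}.

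\begin{corollary}\label{c2}
Let $d\ge1$, $\rho>d/2$ and $0<\eps<1$. There are estimators $\tilde\theta_\varphi$, $\varphi\in L^2$, and $\tilde b$ in $\sD_T$ such that
\[
\sup_{b\in\cB}E_b\big(\tilde\theta_\varphi-\langle b,\varphi\rangle\big)^2\lesssim T^{-1+\eps}\|\varphi\|_2^2,\qquad
\sup_{b\in\cB}E_b\|\tilde b-b\|^2_{(B^\rho_{1\infty})^*}\lesssim T^{-1+\eps}.
\]
\end{corollary}

\begin{proof}
Apply \eqref{boost}, with $k$ large, to $Y(\varphi)$ truncated at $\pm B\|\varphi\|_2$. This proves the first claim. For a regular wavelet basis $(\Phi_{l,r})$ of vector fields,
\[
\|g\|_{(B^\rho_{1\infty})^*}\lesssim\sum_l2^{-l(\rho-d/2)}\max_r|\langle g,\Phi_{l,r}\rangle| .
\]
Estimate the $O(T^d)$ coefficients with $2^l\le T$ as above, and use a union bound in \eqref{boost}. The other coefficients of $b$ are $O(2^{-ld/2})$ and contribute $O(T^{-\rho})$ to the norm.
\end{proof}

\section{Proofs of main results}

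\subsection{Unbiased estimation of polynomials}

Let $F(b)=\sum_{j\le J}\langle K_j,b^{\otimes j}\rangle$ be a polynomial with square integrable kernels. The corresponding sum $\widehat F$ of multiple Wiener--It\^o integrals of $Y$ satisfies, in $\sG_n$,
\begin{equation}\label{hermite}
Q_b\widehat F=F(b),\qquad\Var_{Q_b}\widehat F=\sum_{j\ge1}\frac{\|D^jF(b)\|_2^2}{j!\,n^j},
\end{equation}
see \cite{J97}. Fix an orthonormal basis $(e_k)$ of $L^2(\T^d,\R^d)$. Every polynomial $\psi$ in $Y(e_1),\dots,Y(e_q)$ equals $\widehat F$ for $F(b)=Q_b\psi$. In the next lemma we regard this $F$ as a polynomial on $\R^q$, and we identify fields and linear functionals with their first $q$ coordinates.

\begin{lemma}\label{poisson}
Let $\Xi_1,\Xi_2,\dots$ be i.i.d.\ random linear functionals with
\[
E\,\Xi_1(\varphi)^2\le\sigma^2\|\varphi\|_2^2,\qquad|E\,\Xi_1(\varphi)-\langle b,\varphi\rangle|\le\beta\|\varphi\|_2 .
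\]
Let $N$ be an independent Poisson variable with mean $m$, and suppose that $\kappa=\sigma^2/m+\beta^2$ is at most $1/n$. Then
\[
\psi^*=\Big[\prod_{i\le N}(1+m^{-1}\Xi_i\cdot\nabla)F\Big](0)
\]
satisfies $E(\psi^*-Q_b\psi)^2\le e\,n\kappa\Var_{Q_b}\psi$.
\end{lemma}

\begin{proof}
Let $(N_t)$ be a Poisson process of rate $m$ with $N_1=N$. For a polynomial $G$ put
\[
u_t(G)=\Big[\prod_{i\le N_t}(1+m^{-1}\Xi_i\cdot\nabla)G\Big]((1-t)b).
\]
Write $u=u_t(G)$ and $v=(u_t(\partial_kG))_{k\le q}$. Between jumps, $u$ has derivative $-b\cdot v$. At a jump it increases by $\Xi\cdot v/m$, where $\Xi$ is independent of the past. All second moments are finite, so
\[
\frac d{dt}Eu^2=E\big[2u\,(E\Xi-b)\cdot v+(\Xi\cdot v)^2/m\big]\le Eu^2+\kappa E|v|^2 .
\]
Hence $a_j(t)=e^{-t}\sum_{k_1,\dots,k_j}E\,u_t(\partial_{k_1}\cdots\partial_{k_j}G)^2$ satisfies $a_j'\le\kappa a_{j+1}$, and it vanishes for large $j$. It follows that $a_0(1)\le\sum_j\kappa^ja_j(0)/j!$. Take $G=F-F(b)$ and compare with \eqref{hermite}.
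\end{proof}

\subsection{A key proposition and the proof of Theorem \ref{t1}}

Let $\omega$ be the canonical process on $C([0,\infty),\R^d)$, and let $\PP_x$ be Wiener measure started at $x$, with expectation $\E_x$. For a bounded field $f$ on $\R^d$ write
\[
Z_t(f)=\exp\Big(\int_0^tf(\omega_s)\cdot d\omega_s-\frac12\int_0^t|f(\omega_s)|^2ds\Big),
\]
and let $\E^f_x$ be expectation for the diffusion with drift $f$.

Let $h>0$ be small. Given $X_t=x$, the rescaled piece
\begin{equation}\label{piece}
\omega_s=h^{-1}(X_{t+h^2s}-X_t),\qquad0\le s\le1/h,
\end{equation}
has drift $f=hb(x+h\,\cdot)$, and $\|f\|_\infty\le Bh$. We continue it after time $1/h$ by an independent Brownian motion. Its law then has density $Z=Z_{1/h}(f)$ with respect to $\PP_0$. Since $\E_0Z^q\le e^{q^2B^2h/2}$ for $q\ge1$, taking $q$ to be a small multiple of $1/h$ gives
\begin{equation}\label{tail}
\E_0[Z^21\{Z>2\}]\lesssim e^{-c/h}.
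\end{equation}
Let $\Pi_f$ be this law conditioned on $\{Z\le2\}$. For small $h$ we have $d\Pi_f/d\PP_0\le4$.

Let $\Lambda\subset\T^d$ be a cube of side $h$ and let $\nu$ be any probability density on $\Lambda$. A \emph{visit} to $\Lambda$ is a pair $(x,\omega)$ in which $x$ has density $\nu$ and, given $x$, the path $\omega$ has law $\Pi_{hb(x+h\cdot)}$. The following result is proved in Section \ref{s4}.

\begin{proposition}\label{key}
Let $d\ge3$ and $p\in\mathbb N$. There are $N_0\in\mathbb N$ and $h_0>0$ with the following property. For $h\le h_0$ there is a linear map $\Xi_\Lambda$ from $L^2(\Lambda,\R^d)$ to functions of $N_0$ independent visits, which depends neither on $b\in\cB$ nor on $\nu$, such that
\[
E\,\Xi_\Lambda(\varphi)^2\le h^{d-3}\|\varphi\|_2^2,\qquad|E\,\Xi_\Lambda(\varphi)-\langle b,\varphi\rangle|\le h^{d/2+p}\|\varphi\|_2 .
\]
\end{proposition}

The essential point is that the first exponent does not depend on $p$.

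\begin{proof}[Proof of Theorem \ref{t1}]
If $d\le2$, append $3-d$ independent Brownian coordinates to $X$. The new drift is $(b(x),0)$, and $\sG_n$ is obtained from the corresponding white noise model on $\T^3$ by using only test fields $(\varphi(x),0)$. So we may assume $d\ge3$. Put
\[
\gamma=\frac\eps{d+5},\qquad h=\frac1{\lceil T^\gamma\rceil},\qquad m=Th^{d+1},\qquad p=\lceil1/\gamma\rceil,
\]
and divide $\T^d$ into $h^{-d}$ cubes $\Lambda$ of side $h$.

\emph{An ideal sample.} Consider an infinite i.i.d.\ sequence $(x_i,\omega^i)$, where $x_i$ has the invariant density $\mu_b$ and $\omega^i$ has conditional law $\Pi_{hb(x_i+h\cdot)}$. The terms that fall into the various cubes form independent i.i.d.\ sequences of visits. Let $\Xi_i(\varphi)=\sum_\Lambda\Xi_\Lambda(\varphi1_\Lambda)$ be computed from the $i$th group of $N_0$ visits to each cube. Since $\sum_\Lambda\|\varphi1_\Lambda\|_2\le h^{-d/2}\|\varphi\|_2$, Lemma \ref{poisson} applies with $\sigma^2=h^{-3}$ and $\beta=h^p$. For $n=T^{1-\eps}$ we have $n\kappa\lesssim T^{-\gamma}$. So for every polynomial $\psi$,
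\begin{equation}\label{ideal}
E(\psi^*-Q_b\psi)^2\lesssim T^{-\gamma}\Var_{Q_b}\psi .
\end{equation}

\emph{The actual sample.} For $1\le i\le I=\lfloor T/\log^2T\rfloor-1$, let $x_i$ be $X_t$ modulo $\Z^d$ and let $\omega^i$ be the continued piece \eqref{piece}, both taken at $t=i\log^2T$. Draw an independent Poisson variable $N$ with mean $m$. Let $A$ be the event that $N\le2m$ and that every cube contains at least $2mN_0$ of the $x_i$. Define $\tilde\psi$ by the formula for $\psi^*$ on $A$, and put $\tilde\psi=0$ otherwise. Let $A_b\subset A$ be the event that, in addition, $Z\le2$ for all $I$ pieces.

By the mixing bound \eqref{mix}, the joint law of the pairs $(x_i,\omega^i)$ is, for large $T$, at most twice the law of independent pairs started from $\mu_b$. Restricted to $A_b$, it is therefore at most twice the ideal law. So \eqref{ideal} gives
\begin{equation}\label{actual}
E_b\big[(\tilde\psi-Q_b\psi)^21_{A_b}\big]\lesssim T^{-\gamma}\Var_{Q_b}\psi .
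\end{equation}
We have $I\mu_b(\Lambda)\gtrsim Th^d/\log^2T$, which eventually exceeds $4mN_0$. Chernoff's bound and \eqref{tail} give $P_b(A_b^c)\lesssim h^{-d}e^{-cm}+Te^{-c/h}$, which is smaller than any power of $T$.

\emph{General statistics.} Note that $A_0=A$. By \eqref{actual} for $b=0$, the map $\psi\mapsto\tilde\psi$ extends continuously from polynomials to a map $L^2(Q_0)\to L^2(P_0)$. The laws of the sample for different $x_0$ are equivalent, so the extension does not depend on $x_0$. Given $b$ and a bounded $\psi$, choose polynomials $\psi_k\to\psi$ in $L^2(Q_0+Q_b)$. Then $\tilde\psi_k\to\tilde\psi$ in $P_0$-probability, and hence in $P_b$-probability. Fatou's lemma yields \eqref{actual} for $\psi$. The theorem follows with $c=\gamma/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We approximate $b\mapsto E_b\psi$ by a polynomial and bound the variance in \eqref{hermite}. Put $\gamma=\eps/3$, $\delta=T^{-1-\gamma}$, $m=T^\gamma/\delta$ and $n=T^{1+\eps}=T^\gamma m$. In this proof $Z_t(b)$ is evaluated along $X$, so that $dP_b/dP_0=Z_T(b)$, and $(\mathcal F_t)$ is the filtration of $X$.

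\medskip\noindent\emph{Step 1: the occupation measure.} By the Gaussian bounds recalled in the Appendix, there is $C$ such that
\[
q(z)=C\delta^{-d/2}\sum_{k\in\Z^d}e^{-|z+k|^2/(C\delta)}
\]
satisfies $e^{B^2\delta}p^b_\delta(x,y)\le q(x-y)$ for all $b\in\cB$, where $p^b_t$ is the transition density on $\T^d$. Define
\[
w_t(y)=m-6\int_0^tq(X_s-y)ds,\qquad\sigma=\inf\{t:\min_yw_t(y)=0\},\qquad\Omega=\{\sigma>T\}.
\]
The same bounds give $E_bq(X_s-y)\lesssim1+(s+\delta)^{-d/2}$, uniformly in $x_0$ and $y$. Since $d\le4$,
\[
\sup_{x_0,y}E_b\int_0^Tq(X_s-y)ds\lesssim1/\delta .
\]
This is the only use of the assumption on $d$. By Khasminskii's lemma \cite{Kh59}, $\delta$ times the integral has a bounded exponential moment. This remains true for a larger value of $C$, and we can choose that value so that the new kernel dominates all translates of $q$ by at most $\sqrt\delta$. A union bound over a $\sqrt\delta$-net of points $y$ gives
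\begin{equation}\label{budget}
P_b(\Omega^c)\lesssim\delta^{-d/2}e^{-cT^\gamma}.
\end{equation}

\medskip\noindent\emph{Step 2: a delayed likelihood.} For any bounded field $b$, let $V_t(b)=1$ for $t\le\delta$ and
\[
dV_t(b)=V_{t-\delta}(b)\,b(X_t)\cdot dX_t,\qquad t\ge\delta .
\]
Then $V_T(b)=\sum_{j\le T/\delta}J_j(b^{\otimes j})$, where $J_j$ is the iterated integral over times $t_1\ge\delta$, $t_{i+1}\ge t_i+\delta$. Extend $J_j$ linearly to sums of tensor products. Given $\mathcal F_{t-\delta}$, the density of $X_t$ on $\T^d$ is at most $\|q\|_\infty$. So It\^o's isometry and induction give $E_0J_j(g)^2\le(T\|q\|_\infty)^j\|g\|_2^2$. Consequently
\[
F_\psi(b)=E_0[\psi1_\Omega V_T(b)]
\]
is a polynomial with square integrable kernels.

\medskip\noindent\emph{Step 3: an energy inequality.} Fix $b\in\cB$. For a bounded field $z$ let $\mathcal E(z)=(z^{\otimes j})_{j\ge0}$. For a finite sum $g=(g_j)_{j\ge 0}=\sum_kc_k\mathcal E(z_k)$ and a bounded function $w\ge0$ on $\T^d$, put
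\[
\|g\|_w^2=\sum_{j\ge0}\frac1{j!}\int w^{\otimes j}|g_j|^2=\sum_{k,k'}c_kc_{k'}e^{\int w\,z_k\cdot z_{k'}},\qquad
a(y)g=\sum_kc_kz_k(y)\mathcal E(z_k).
\]
The object $a(y)g$ has $d$ components, and its squared norm is the sum of theirs. The first expression for $\|g\|_w$ shows that it increases with $w$. The second shows that the derivative of $\|g\|_w^2$ in a direction $w'$ is $\int w'(y)\|a(y)g\|_w^2dy$.

Let $R^z_t=V_t(b+z)/Z_t(b)$, $R_t=\sum_kc_kR_t^{z_k}\mathcal E(z_k)$ and $\kappa_t=Z_{t-\delta}(b)/Z_t(b)$. The variables $R_t^z$ and $\kappa_t$ have moments of all orders. Under $P_b$, It\^o's formula gives $dR_t=H_t\cdot dW_t$. Here $H_t=-b(X_t)R_t$ for $t<\delta$, and
\begin{equation}\label{H}
H_t=\kappa_ta(X_t)R_{t-\delta}+b(X_t)(\kappa_t-1)R_{t-\delta}+b(X_t)(R_{t-\delta}-R_t),\qquad t\ge\delta .
\end{equation}
Define
\begin{gather*}
u_t=E_b\|R_{t\wedge\sigma}\|^2_{w_{t\wedge\sigma}},\qquad G_t=E_b\big[1_{t<\sigma}\|H_t\|^2_{w_t}\big],\\
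\ell_t=E_b\Big[1_{t<\sigma}\int q(X_t-y)\|a(y)R_t\|_{w_t}^2dy\Big].
\end{gather*}
By It\^o's formula again,
\begin{equation}\label{energy}
u_t=u_0+\int_0^t(G_s-6\ell_s)ds,\qquad u_0=\|g\|_m^2 .
\end{equation}

For $t<\delta$ we have $R_t=g/Z_t(b)$, so $G_t\lesssim u_0$. For $t\ge\delta$ we bound the three terms in \eqref{H}, using $w_t\le w_{t-\delta}$. Note that $\kappa_t\le e^{B^2\delta}Z_t(-b)/Z_{t-\delta}(-b)$. Thus for periodic $\phi\ge0$,
\[
E_b[\kappa_t^2\phi(X_t)\mid\mathcal F_{t-\delta}]=E_0[\kappa_t\phi(X_t)\mid\mathcal F_{t-\delta}]\le\int q(X_{t-\delta}-y)\phi(y)dy .
\]
So the expected squared norm of the first term is at most $\ell_{t-\delta}$. Likewise $E_b[(\kappa_t-1)^2\mid\mathcal F_{t-\delta}]\le e^{B^2\delta}-1$, so that of the second is $O(\delta u_{t-\delta})$. For the third, apply It\^o's formula to $\|R_s-R_{t-\delta}\|^2_{w_s}$ for $t-\delta\le s\le t\wedge\sigma$, and use that $w_s$ decreases. This gives the bound $B^2\int_{t-\delta}^tG_sds$. Altogether
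\[
G_t\le3\ell_{t-\delta}+C\delta u_{t-\delta}+3B^2\int_{t-\delta}^tG_sds .
\]
Once $3B^2\delta\le1/2$, integration yields
\[
\int_0^tG_sds\le6\int_0^t\ell_sds+C\delta\Big(u_0+\int_0^tu_sds\Big).
\]
Insert this in \eqref{energy}. Since $\delta T=T^{-\gamma}$, Gronwall's lemma gives
\begin{equation}\label{gron}
u_T\le(1+CT^{-\gamma})\|g\|_m^2 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} We have $F_\psi(b+z)=E_b[\psi1_\Omega R^z_T]$. The Cauchy--Schwarz inequality and the term $j=0$ of $u_T$ show that, for large $T$,
\[
\Big(\sum_j\frac{\langle D^jF_\psi(b),g_j\rangle}{j!}\Big)^2=\Big(\sum_kc_kF_\psi(b+z_k)\Big)^2\le2\|g\|_m^2E_b\psi^2 .
\]
The vectors $\mathcal E(z)$ span a dense subspace of the symmetric Fock space with norm $\|\cdot\|_m$. By duality, $\sum_j\|D^jF_\psi(b)\|_2^2/(j!\,m^j)\le2E_b\psi^2$. Hence \eqref{hermite} gives
\[
\Var_{Q_b}\widehat F_\psi\le2T^{-\gamma}E_b\psi^2 .
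\]
For the bias take $g=\mathcal E(0)$. The martingale $R^0$ has mean one, so \eqref{gron} and \eqref{budget} give $E_b(1_\Omega R^0_T-1)^2\lesssim T^{-\gamma}$. Therefore $(F_\psi(b)-E_b\psi)^2\lesssim T^{-\gamma}E_b\psi^2$, and
\begin{equation}\label{conv}
Q_b(\widehat F_\psi-E_b\psi)^2\lesssim T^{-\gamma}E_b\psi^2 .
\end{equation}
Put $A=\{\widehat F_1\ge1/2\}$ and $\tilde\psi=1_A\widehat F_\psi/\widehat F_1$. By \eqref{conv} for $\psi=1$ we have $Q_b(A^c)\lesssim T^{-\gamma}$. On $A$ we have $|\tilde\psi-E_b\psi|\le2|\widehat F_{\psi-E_b\psi}|$. Applying \eqref{conv} to $\psi-E_b\psi$ proves the theorem with $c=\gamma/2$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\zeta\ne0$ be a field on $\R^d$ with $|\zeta|\le B$, given by a constant vector times the difference of the uniform densities on $U_{1/16}$ and $U_{1/8}$. By the mean value property, $\zeta$ is orthogonal to fields whose components are harmonic in $U_{1/4}$. Let $h=1/\lceil T^{9/20}\rceil$ and divide $\T^d$ into cubes of side $h$ with centres $x_\Lambda$. Let $\Theta_T$ consist of the fields $\sum_\Lambda\pm\zeta((\cdot-x_\Lambda)/h)$, with all choices of signs.

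In $\sG_n$, the $\chi^2$-divergence of the uniform mixture over $\Theta_T$ from $Q_0$ is
\[
\cosh(nh^d\|\zeta\|_2^2)^{h^{-d}}-1\le\exp(n^2h^d\|\zeta\|_2^4/2)-1 .
\]
For $n=T^{1+\eps}$ this tends to zero, because $2+2\eps<9d/20$. So the error sum tends to one.

In $\sD_T$, wait until $X$ comes within $h/8$ of some centre, and rescale around this centre. Run the elementary probe of Section \ref{probes} twice in succession, with $a=\zeta$ and with $r=1/8$ and $r=1/4$. Record the product of the two outputs, and repeat. By Lemma \ref{probe}, the product has conditional mean $0$ if $b=0$, and $h^2\|\zeta\|_2^4+O(h^3)$ if $b\in\Theta_T$. The integrands are bounded, so its conditional second moment is $O(1)$.

By Brownian scaling and Girsanov's theorem, a cycle has conditional mean duration $O(h^2)$. Hence $N=\lfloor T/(h^2\log T)\rfloor$ cycles are completed by time $T$ with probability tending to one, uniformly in $b$. The average of the $N$ products differs from the average of their conditional means by $O_P(N^{-1/2})=o_P(h^2)$. Comparing it with $h^2\|\zeta\|_2^4/2$ gives a consistent test. The last assertion follows as in Corollary \ref{c1}(ii). \qed

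\section{Bias correction of arbitrary order for diffusions}\label{s4}

Throughout this section $d\ge3$. The construction involves an integer $R\ge1$, which is the number of spatial scales, and a large number $M$, which is the ratio of consecutive scales. At the end, $R$ will be a constant and $M$ a small power of $1/h$. We set
\[
\eta=\frac1{2R},\qquad\alpha=d-2+\eta .
\]
Constants in $\lesssim$ may depend on $d$, $B$, $R$, the radius $L\ge1$ and the orders of the expansions. They never depend on $M$ or $h$.

\subsection{Weighted spaces of kernels}

With the convention $y_0=0$, define
\[
\rho_l(y_1,\dots,y_l)=\prod_{i=1}^l\dist(y_i,\{y_0,\dots,y_{i-1}\})^{-\alpha}.
\]
Let $\cH_l(L)$ be the Hilbert space of kernels $K:U_L^l\to(\R^d)^{\otimes l}$ with $\|K\|^2=\int|K|^2/\rho_l<\infty$.

\begin{lemma}\label{weights}
(i) Permuting $y_1,\dots,y_l$ changes $\rho_l$ by at most a constant factor.

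(ii) We have $\int_{U_L}\rho_l\,dy_l\lesssim\rho_{l-1}$, where $\rho_0=1$. Hence $|\langle K,f^{\otimes l}\rangle|\lesssim\|f\|_\infty^l\|K\|$.

(iii) The integral of $\rho_l$ over those $y\in U_L^l$ for which $|y_i-y_j|<s$ for some $0\le j<i\le l$ is $O(s)$.
\end{lemma}

\begin{proof}
Join $i,j\in\{0,\dots,l\}$ when $|y_i-y_j|\le t$, and let $N(t)$ be the number of connected components. Take any ordering that starts with $0$, and let $\delta_i$ be the distance from $y_i$ to its predecessors. The first point of a component not containing $0$ has $\delta_i>t$. Any point that is not the first of its component has $\delta_i\le lt$. Thus
\[
\#\{i:\delta_i>lt\}\le N(t)-1\le\#\{i:\delta_i>t\}.
\]
So the decreasing rearrangements of $(\delta_i)$ for two orderings agree up to a factor $l$, which proves (i). Part (ii) holds because $\alpha<d$. For (iii), use (i) to place $y_j$ and then $y_i$ at the start, and integrate out the other variables by (ii). The integral over $y_i\in U(y_j,s)$ is $O(s^{d-\alpha})$, and $d-\alpha>1$.
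\end{proof}

\subsection{Expansion of means in powers of the drift}

\begin{lemma}\label{volterra}
Let $\tau$ be the exit time from $U_L$. There are bounded linear maps $S\mapsto K_j[S]$ from $L^2(\PP_0,\mathcal F_\tau)$ to $\cH_j(L)$ such that $\langle K_j[S],f^{\otimes j}\rangle$ is the coefficient of $t^j$ in $\E_0^{tf}S$, for every bounded $f$. If $\|f\|_\infty\le Bh$ and $h$ is small, then for each $k$,
\begin{equation}\label{expansion}
\Big|\Pi_fS-\E_0S-\sum_{j=1}^k\langle K_j[S],f^{\otimes j}\rangle\Big|\lesssim h^{k+1}(\E_0S^2)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_j(f_1\otimes\dots\otimes f_j)_t$ be the iterated It\^o integral of the $f_i(\omega_{t_i})\cdot d\omega_{t_i}$ over $t_1<\dots<t_j<t$. Extend it linearly to kernels $g$ that are constant on products of cells of a finite Borel partition of $U_L$. We claim that for all Borel $v\ge0$,
\begin{equation}\label{chain}
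\E_0\int_0^\tau I_j(g)_t^2\,v(\omega_t)dt\lesssim\int_{U_L^{j+1}}|g(y_1,\dots,y_j)|^2v(y_{j+1})\prod_{i=1}^{j+1}|y_i-y_{i-1}|^{-\alpha}dy .
\end{equation}
For $j=0$ this follows from the usual bound on the Green function. For $j\ge1$, the martingale $I_j(g)$ has integrand $I_{j-1}(g(\cdot,y))_t$ evaluated at $y=\omega_t$. Apply Lemma \ref{hardy} of the Appendix. Then, for each cell $D$ of the partition, apply \eqref{chain} for $j-1$ with $v=1_D|\cdot-y_{j+1}|^{-\alpha}$. This proves the claim.

It\^o's isometry and \eqref{chain} for $j-1$ with $v=1_D$ now give $\E_0I_j(g)_\tau^2\lesssim\int|g|^2\rho_j$. By the Riesz theorem, $\E_0[SI_j(g)_\tau]=\langle K_j[S],g\rangle$ for a kernel with $\|K_j[S]\|^2\lesssim\E_0S^2$. By uniform approximation this identity extends to $g=f^{\otimes j}$.

The map $t\mapsto Z_\tau(tf)=\sum_jt^jI_j(f^{\otimes j})_\tau$ is analytic and bounded in $L^4(\PP_0)$ on a disc of radius $c/\|f\|_\infty$, see the Appendix. This identifies the coefficients. Cauchy's estimates then give \eqref{expansion} with $\E_0[SZ_\tau(f)]$ in place of $\Pi_fS$. Finally, $\E_0[SZ_{1/h}(f)]=\E_0[SZ_{\tau\wedge(1/h)}(f)]$. The differences $Z_{\tau\wedge(1/h)}-Z_\tau$ and $d\Pi_f/d\PP_0-Z_{1/h}$ are $O(e^{-c/h})$ in $L^2$, by the exponential tail of $\tau$ and by \eqref{tail}.
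\end{proof}

\subsection{Probes}\label{probes}

We now turn to the converse problem of finding a statistic whose expansion starts with a prescribed term. Let $\cH$ be a closed subspace of the $L^2$-kernels in $l$ variables on a bounded set, with $\cH=\R$ if $l=0$. A \emph{probe} of order $l$, for a given set of starting points $x$, consists of a stopping time $\tau$ and linear maps $S:\cH\to L^2(\PP_x,\mathcal F_\tau)$. We require that $\tau$ is at most the exit time from a fixed ball, and that the supremum $\|S\|$ over $x$ of the operator norms is finite. We also require that for all $K\in\cH$ and bounded $f$,
\begin{equation}\label{P}
\E_x^{tf}[S(K)g(\omega_\tau)]=O(t^l),\qquad\E_x^{tf}S(K)=t^l\langle K,f^{\otimes l}\rangle+O(t^{l+1})
\end{equation}
as $t\to0$, uniformly in $x$ and in Borel functions $|g|\le1$. By analyticity of $Z_\tau(tf)$, these are conditions on finitely many Taylor coefficients, which are linear and continuous in $K$. So it suffices to check them on a total subset of $\cH$. Waiting for the exit from a ball, with $S(K)=K$, is a probe of order zero.

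\begin{lemma}\label{probe}
(i) (Elementary probe.) Let $\tau$ be the exit time from $U(z,2r)$ and $G$ the Green function of $\Delta/2$ in this ball. Let $\cH$ consist of the fields $a\in L^2(U(z,r))$ that are orthogonal to all fields whose components are harmonic in $U(z,2r)$. For $|x-z|\le r$,
\begin{equation}\label{leaf}
S(a)=\int_0^\tau\frac{a(\omega_t)}{G(x,\omega_t)}\cdot d\omega_t
\end{equation}
is a probe of order one with $\|S\|^2\lesssim r^{d-2}$.

(ii) (Concatenation.) Suppose that a probe $S_1$ always ends at a starting point of a probe $S_2$. Running them in succession and multiplying the outputs defines a probe on $\cH_1\otimes\cH_2$ of order $l_1+l_2$ and norm at most $\|S_1\|\|S_2\|$.

(iii) (Approach.) Let $S$ be a probe with starting points in a closed ball $U'$, whose path stays in a ball $U$. Suppose that the $\PP_x$-probability $\pi(x)$ of hitting $U'$ before leaving $U$ is at least $\pi_0>0$ for all $x$ in some set. Starting from such an $x$, run $S$ from the first hit of $U'$ and divide its output by $\pi(x)$. Return $0$ if $U$ is left first. In both cases finish at the exit from $U$. This is a probe of the same order, with squared norm at most $\|S\|^2/\pi_0$.
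\end{lemma}

\begin{proof}
(i) We have $G\gtrsim r^{2-d}$ on the square of the closed smaller ball. So
\[
\E_xS(a)^2=\int|a(y)|^2/G(x,y)\,dy\lesssim r^{d-2}\|a\|_2^2 .
\]
If $u$ is the harmonic extension of $g$, then $g(\omega_\tau)=u(x)+\int_0^\tau\nabla u(\omega_t)\cdot d\omega_t$. Hence $\E_x[S(a)g(\omega_\tau)]=\langle a,\nabla u\rangle=0$. Also $\E_x[S(a)\int_0^\tau f(\omega_t)\cdot d\omega_t]=\langle a,f\rangle$. These two identities give \eqref{P}.

(ii) Write $K=\sum_jK_j\otimes e_j$ with $e_j$ orthonormal in $\cH_2$. Given the first part of the path, the output $S_2(\sum_jS_1(K_j)e_j)$ has second moment at most $\|S_2\|^2\sum_jS_1(K_j)^2$. This proves the norm bound.

Now let $K=K_1\otimes K_2$. By the strong Markov property, the first expectation in \eqref{P} equals $\E^{tf}_x[S_1(K_1)g_t(\omega_{\tau_1})]$, where $g_t(y)=\E_y^{tf}[S_2(K_2)g(\omega_{\tau_2})]=O(t^{l_2})$. It is therefore $O(t^{l_1+l_2})$. If $g=1$, then $g_t$ is the constant $t^{l_2}\langle K_2,f^{\otimes l_2}\rangle$ plus a remainder that is uniformly $O(t^{l_2+1})$. By the first part of \eqref{P} for $S_1$, this remainder contributes $O(t^{l_1+l_2+1})$.

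(iii) Use the strong Markov property at the hitting time. With drift $tf$, the hitting probability is $\pi(x)+O(t)$.
\end{proof}

The first condition in \eqref{P} is the reason for the orthogonality in (i). Without it, the remainder in the proof of (ii) would be as large as the term that we want to measure.

\subsection{Statistics with a prescribed leading term}

Put $s_r=LM^{-r}$. For $0\le r\le R$ let $\chi_r$ be the uniform density on $U_{s_r}$, and let $\chi_{R+1}$ be the unit mass at $0$. Write $f^\sharp=f-\chi_0*f$ and
\[
\Sigma=\{y\in U_L^l:|y_i-y_j|\ge s_R\text{ for all }0\le j<i\le l\}.
\]

\begin{lemma}\label{tree}
Let $l\ge1$, $A=l+2\sqrt d+2$, $M_0=2^{l+1}A$ and $M\ge M_0$. There is a linear map $S:\cH_l(L)\to L^2(\PP_0)$, depending on the path only up to its exit from $U_{M_0L}$, such that for all bounded $f$,
\[
\E_0S(K)^2\lesssim M^{2dl}\|K\|^2,\qquad\E_0^{tf}S(K)=t^l\langle K1_\Sigma,(f^\sharp)^{\otimes l}\rangle+O(t^{l+1}).
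\]
\end{lemma}

Note that the power of $M$ does not depend on $R$.

\begin{proof}
\emph{Step 1: decomposition into scales.} A cube of level $r\in\{0,\dots,R\}$ is a set $D=s_r(k+[0,1)^d)$, $k\in\Z^d$, that meets $U_L$. Fix a point of $D\cap U_L$ for each such cube, and put
\[
\mathcal T_Da=(a1_D)*(\chi_{r+1}-\chi_r).
\]
By the mean value property, $\mathcal T_Da$ is orthogonal to fields that are harmonic near the closure of $D+U_{s_r}$. Summing over all cubes of all levels gives $\sum_D\mathcal T_Da=a-a*\chi_0$ for $a$ supported in $U_L$. For a tuple $\mathbf D=(D_1,\dots,D_l)$ let $\mathcal T_{\mathbf D}=\bigotimes_i\mathcal T_{D_i}$. The kernel $K1_\Sigma$ is square integrable, and
\begin{equation}\label{dec}
\sum_{\mathbf D}\langle\mathcal T_{\mathbf D}(K1_\Sigma),f^{\otimes l}\rangle=\langle K1_\Sigma,(f^\sharp)^{\otimes l}\rangle .
\end{equation}

\medskip\noindent\emph{Step 2: a probe for each tuple.} Let $r_i$ be the level of $D_i$ and $q_i$ its chosen point. Put $r_0=R$ and $q_0=0$. On $I_r=\{0\le i\le l:r_i\ge r\}$, join $i$ and $j$ when $|q_i-q_j|\le s_r$. The connected components are the \emph{clusters} of level $r$, and $N_r$ is their number. There is one cluster of level $0$, and every cluster of level $r+1$ is contained in one of level $r$.

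The \emph{children} of a cluster $v$ of level $r$ are the clusters of level $r+1$ contained in $v$, ordered by their smallest elements, followed by the indices $i\in v$ with $r_i=r$. The latter are called \emph{leaves}. There are at most $l+1$ children.

The \emph{centre} $z_v\in s_r\Z^d$ of $v$ is the corner $s_rk$ of the cube of level $r$ that contains $q_{\min v}$. The \emph{inner} and \emph{outer} balls of $v$ are the closed balls around $z_v$ with radii $As_r$ and $M_0s_r$. For $i\in v$ we have $|q_i-z_v|\le(l+\sqrt d)s_r$. So the inner ball of $v$ contains $D_i+U_{s_r}$ for each of its leaves $i$. Since $M\ge M_0$, it also contains the outer ball of each child cluster.

We define a probe for $v$, with starting points in its inner ball, by downward induction on the level. It has one phase for each child. Phase $j$ ends at the exit from $U(z_v,2^jAs_r)$.
\begin{itemize}
\item If the $j$th child is a leaf, run the elementary probe of this ball.
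\item If it is a cluster, approach its inner ball and run its probe, as in Lemma \ref{probe}(iii). The hitting probability is at least a constant times $M^{2-d}$.
\end{itemize}
Multiply the outputs of the phases, and then wait until the path reaches the boundary of the outer ball of $v$.

Clusters that contain the index $0$ have centre $0$ and always come first. Their probes are only started at the point $0$, so their approach has probability one.

Let $S_{\mathbf D}$ be the probe of the cluster of level $0$. It has order $l$, and after relabelling the variables its domain contains the range of $\mathcal T_{\mathbf D}$. Since $\sum_{i\ge1}r_i=\sum_{r=1}^R(|I_r|-1)$, Lemma \ref{probe} gives
\begin{equation}\label{cost}
\|S_{\mathbf D}\|^2\lesssim\prod_{i=1}^ls_{r_i}^{d-2}\prod_{r=1}^RM^{(d-2)(N_r-1)}\lesssim M^{-(d-2)e(\mathbf D)},\qquad e(\mathbf D)=\sum_{r=1}^R(|I_r|-N_r).
\end{equation}
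Define
\[
S(K)=\sum_{\mathbf D}S_{\mathbf D}\big(\mathcal T_{\mathbf D}(K1_\Sigma)\big).
\]
By \eqref{P} and \eqref{dec}, its mean has the required expansion. It remains to bound its second moment.

\medskip\noindent\emph{Step 3: orthogonality.} The \emph{type} of $\mathbf D$ records the following data:
\begin{itemize}
\item the levels $r_i$ and the clusters of all levels;
\item for each cluster $v$ of level $r$, the residue of $z_v/s_r$ modulo a fixed integer larger than $2M_0$;
\item the position of each $D_i$, in units of $s_{r_i}$, relative to the centre of the cluster of which $i$ is a leaf.
\end{itemize}
The number of types is bounded in terms of $d,l,R$. Two distinct tuples of the same type differ in the centre of some cluster. Whenever the two centres of a cluster differ, the two outer balls are disjoint.

Suppose that two tuples of the same type have the same centre at $v$, but different centres at some descendant of $v$. We claim that any outputs $S_v,S_v'$ of their probes for $v$ satisfy
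\begin{equation}\label{orth}
\E_x[S_vS_v'g(\omega_\tau)]=0
\end{equation}
for all starting points $x$ and all bounded $g$. It suffices to treat product kernels, and we use downward induction on the level.

The two probes have the same phases. Choose a child cluster $w$ such that the centres differ at $w$ or at one of its descendants. By the strong Markov property and the uniform norm bounds, the later phases can be replaced by a bounded function of the position at the end of the phase of $w$. Condition on the path up to the start of this phase.

If the two centres of $w$ agree, the two probes for $w$ start at the same time, and the induction hypothesis applies. If they differ, then $0\notin w$, so these probes have order at least one. The product vanishes unless both inner balls are hit. In that case the two probes run during disjoint time intervals, because their outer balls are disjoint. Condition on the path up to the start of the later probe. Its output is then multiplied by a known quantity and, by the Markov property, by a bounded function of its end point. The expectation is zero by the first part of \eqref{P} at $t=0$. This proves \eqref{orth}.

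All tuples have the same centre at level $0$. So terms of the same type are orthogonal, and
\begin{equation}\label{sum}
\E_0S(K)^2\lesssim\sum_{\mathbf D}\|S_{\mathbf D}\|^2\,\|\mathcal T_{\mathbf D}(K1_\Sigma)\|_2^2 .
\end{equation}

\medskip\noindent\emph{Step 4: the size of the pieces.} If $r_i<R$, then $\|\mathcal T_{D_i}a\|_2^2\lesssim M^d|D_i|^{-1}(\int_{D_i}|a|)^2$. If $r_i=R$, then $\|\mathcal T_{D_i}a\|_2\le2\|a1_{D_i}\|_2$. Use the second bound to remove the operators of level $R$. Then use the first bound and the Cauchy--Schwarz inequality in the other variables. This gives
\begin{equation}\label{piecebound}
\|\mathcal T_{\mathbf D}(K1_\Sigma)\|_2^2\lesssim M^{dl}\,\bar\rho(\mathbf D)\int_{D_1\times\dots\times D_l}|K|^2/\rho_l .
\end{equation}
Here $\bar\rho(\mathbf D)$ is obtained from $\rho_l1_\Sigma$ by averaging over $y_i\in D_i$ for all $i$ with $r_i<R$, and then taking the supremum over the remaining $y_i\in D_i$.

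By Lemma \ref{weights}(i) we may order the indices by decreasing level, with $0$ first. Let $\delta_i$ be the distance from $q_i$ to the points $q_j$ that precede it. Each preceding variable $y_j$ is within $\sqrt d\,s_{r_i}$ of $q_j$. As $\alpha<d$, the average over $y_i\in D_i$ of the $i$th factor of $\rho_l$ is $O(\max(s_{r_i},\delta_i)^{-\alpha})$. If $r_i=R$, the same bound holds pointwise on $\Sigma$. Treating the variables from last to first, we obtain
\[
\bar\rho(\mathbf D)\lesssim\prod_{i=1}^l\max(s_{r_i},\delta_i)^{-\alpha}.
\]
Let $k_i=\#\{1\le r\le r_i:\delta_i\le s_r\}$. Then $\max(s_{r_i},\delta_i)\ge s_{k_i+1}$. The predecessors of an index in $I_r$ also lie in $I_r$. So the first index of a cluster of level $r$ is either $0$ or has $\delta_i>s_r$. It follows that $\sum_ik_i\le e(\mathbf D)$. Since $e(\mathbf D)\le lR$ and $\eta=1/(2R)$,
\[
\bar\rho(\mathbf D)\lesssim M^{\alpha(e(\mathbf D)+l)}\le M^{(d-2)e(\mathbf D)+dl}.
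\]
Insert this, \eqref{cost} and \eqref{piecebound} in \eqref{sum}. The powers involving $e(\mathbf D)$ cancel. For fixed levels the sets $D_1\times\dots\times D_l$ are disjoint, so $\E_0S(K)^2\lesssim M^{2dl}\|K\|^2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Write $\Lambda=x_\Lambda+h[0,1)^d$ and $f=hb(x_\Lambda+h\,\cdot)$, so that $\|f\|_\infty\le Bh$. In these coordinates a visit is a pair $(u,\omega)$, where $u\in[0,1)^d$ and $\omega$ has conditional law $\Pi_{f_u}$ with $f_u=f(u+\cdot)$.

A \emph{scheme} on a Hilbert space is a linear map into functions of finitely many independent visits that depends neither on $f$ nor on $\nu$. Its norm is the supremum, over the points $u$ of these visits, of its operator norm into $L^2$ when the paths are independent with law $\PP_0$. Since $d\Pi_f/d\PP_0\le4$, the norm also bounds second moments under the actual law, up to a factor that depends on the number of visits. As in Lemma \ref{probe}(ii), schemes that use disjoint groups of visits can be tensored, and the norm of the product is at most the product of the norms.

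Assume that
\begin{equation}\label{MR}
M^{-R/2}\le h^p,
\end{equation}
and that $M$ is large and $h$ small. We write $\alpha_1\preccurlyeq\alpha_2$ if $\alpha_1\lesssim M^C\alpha_2$, where the exponent $C$ depends only on $d$ and on the orders $l,k$ below, and \emph{not} on $R$ or $L$. From now on $u$ is the point of the first visit. We prove two statements by induction on $k\le p$. In both, the number of visits depends only on the orders.

\begin{itemize}
\item[$(\mathrm L_k)$] For every $L$ there is a scheme $\Xi$ on $L^2(U_L)$ with $\|\Xi\|\preccurlyeq1$ and
\[
|E\,\Xi(a)-\langle a,f\rangle|\preccurlyeq h^{1+k}\|a\|_2 .
\]
\item[$(\mathrm M_k)$] For every $L$ and $l\ge2$ there is a scheme $\Psi_l$ on $\cH_l(L)$ with $\|\Psi_l\|\preccurlyeq1$ and
\[
|E[\Psi_l(K)\mid u]-\langle K,f_u^{\otimes l}\rangle|\preccurlyeq h^{l+k}\|K\| .
\]
\end{itemize}

By Lemma \ref{weights}(ii), $(\mathrm M_0)$ holds with $\Psi_l=0$. Let $k\ge1$, assume $(\mathrm M_{k-1})$, and denote its schemes by $\Psi'_j$.

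\medskip\noindent\emph{Linear functionals.} Let $a_u=a(u+\cdot)$. Let $S_0=S_0(a_u)$ be the integral \eqref{leaf} along the first visit, with $x=z=0$ and $r=L+\sqrt d$. No orthogonality is needed to see that $\E_0S_0=0$, $\E_0S_0^2\lesssim\|a\|_2^2$ and $\langle K_1[S_0],f_u\rangle=\langle a,f\rangle$. Put
\[
\Xi(a)=S_0-\sum_{j=2}^k\Psi_j'(K_j[S_0]),
\]
where all terms share the same first visit. By Lemma \ref{volterra} and $(\mathrm M_{k-1})$, the conditional bias given $u$ is $\preccurlyeq(h^{k+1}+\sum_{j\ge2}h^{j+k-1})\|a\|_2$. This proves $(\mathrm L_k)$.

\medskip\noindent\emph{Products of small-scale factors.} For $l\ge1$ let $S$ be the map of Lemma \ref{tree}, evaluated along the first visit. Put
\[
\Gamma_l(K)=S(K)-\sum_{j=l+1}^{l+k-1}\Psi'_j\big(K_j[S(K)]\big),
\]
again with a common first visit. Here Lemma \ref{volterra} and $(\mathrm M_{k-1})$ are used with radius $M_0L$. Then $\|\Gamma_l\|\preccurlyeq1$.

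In the expansion \eqref{expansion} for $S(K)$, the terms of order less than $l$ vanish, and the term of order $l$ is $\langle K1_\Sigma,(f_u^\sharp)^{\otimes l}\rangle$. By Lemma \ref{weights}(iii) and \eqref{MR}, removing $1_\Sigma$ changes this term by $O(h^ls_R^{1/2}\|K\|)=O(h^{l+p}\|K\|)$. The terms of orders $l+1,\dots,l+k-1$ are cancelled by the $\Psi_j'$, with errors $\preccurlyeq h^{l+k}\|K\|$. Hence
\begin{equation}\label{fine}
|E[\Gamma_l(K)\mid u]-\langle K,(f_u^\sharp)^{\otimes l}\rangle|\preccurlyeq h^{l+k}\|K\| .
\end{equation}
Let $\Gamma_0$ be the identity on $\cH_0(L)=\R$.

\medskip\noindent\emph{General products.} Let $l\ge2$. For $J\subset\{1,\dots,l\}$, let $K^J$ be $K$ convolved with $\chi_0$ in the variables $y_J=(y_i:i\in J)$. Since $f_u=\chi_0*f_u+f_u^\sharp$,
\begin{equation}\label{split}
\langle K,f_u^{\otimes l}\rangle=\sum_J\big\langle K^J,f_u^{\otimes J}\otimes(f_u^\sharp)^{\otimes J^c}\big\rangle .
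\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{weights}(i),(ii),
\[
|K^J(y)|^2\lesssim\rho_{l-|J|}(y_{J^c})\int\frac{|K|^2}{\rho_l}(y'_J,y_{J^c})\,dy'_J .
\]
So $K\mapsto K^J$ is bounded from $\cH_l(L)$ to $L^2(U_{2L})^{\otimes J}\otimes\cH_{l-|J|}(L)$.

Let $\Xi_1,\dots,\Xi_l$ be copies of the scheme $a\mapsto\Xi(a(\cdot-u))$, with $\Xi$ from $(\mathrm L_k)$ for radius $2L+\sqrt d$. Each is computed from its own group of visits, not used by the $\Gamma_j$. Given $u$, each estimates $\langle a,f_u\rangle$. Define
\[
\Psi_l(K)=\sum_J\Big(\bigotimes_{i\in J}\Xi_i\otimes\Gamma_{l-|J|}\Big)(K^J).
\]
Then $\|\Psi_l\|\preccurlyeq1$. Given $u$, the factors are independent, so the conditional mean of their tensor product is the tensor product of their conditional means.

Consider a factor of order $j\ge1$. Its target is a linear functional of norm $O(h^j)$. By $(\mathrm L_k)$ or \eqref{fine}, its conditional mean differs from the target by $\preccurlyeq h^{j+k}$ in norm. The orders of the factors add up to $l$. Replacing the factors by their targets one at a time and using \eqref{split} proves $(\mathrm M_k)$. This completes the induction.

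\medskip\noindent\emph{Choice of parameters.} The construction of $(\mathrm L_p)$ involves only finitely many orders and radii. Let $C\ge1$ be an exponent of $M$ that is valid in both of its bounds; it depends only on $d$ and $p$. Take $M=h^{-1/(4C)}$ and $R=\lceil8Cp\rceil$. Then \eqref{MR} holds, and $R$ does not depend on $h$.

For $\varphi\in L^2(\Lambda)$ put $a=\varphi(x_\Lambda+h\,\cdot)$ and $\Xi_\Lambda(\varphi)=h^{d-1}\Xi(a)$, with $L=\sqrt d$. Then $h^{d-1}\langle a,f\rangle=\langle b,\varphi\rangle$ and $\|a\|_2=h^{-d/2}\|\varphi\|_2$. Therefore
\[
E\,\Xi_\Lambda(\varphi)^2\lesssim h^{d-5/2}\|\varphi\|_2^2,\qquad|E\,\Xi_\Lambda(\varphi)-\langle b,\varphi\rangle|\lesssim h^{d/2+p+3/4}\|\varphi\|_2 .
\]
For small $h$ these imply the bounds in the proposition. \qed

\section{Appendix: Some basic facts on the processes involved}

\emph{Transition densities.} For drifts bounded by $B$ and $0<t\le1$, the transition density of \eqref{sde} on $\R^d$ lies between $C^{-1}t^{-d/2}e^{-C|x-y|^2/t}$ and $Ct^{-d/2}e^{-|x-y|^2/(Ct)}$, where $C=C(d,B)$, see \cite{A68}. So the density $p_1^b$ on $\T^d$ is bounded above and away from zero, uniformly over $\cB$. By Doeblin's theorem there is an invariant density $\mu_b$ with the same bounds, and
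\begin{equation}\label{mix}
\sup_{x,y}\Big|\frac{p^b_t(x,y)}{\mu_b(y)}-1\Big|\lesssim e^{-ct},\qquad t\ge1 .
\end{equation}

\emph{Exit times.} Let $\tau$ be a stopping time that is at most the exit time from a ball of radius $L$. Then $\sup_x\E_xe^{c\tau}<\infty$ for some $c=c(d,L)>0$. For complex $t$, write $Z_\tau(tf)=\exp(tN_\tau-t^2[N]_\tau/2)$ with $N=\int f(\omega)\cdot d\omega$. Exponential local martingales have mean at most one, so the Cauchy--Schwarz inequality gives
\[
\E_x|Z_\tau(tf)|^4\le\big(\E_xe^{36|t|^2\|f\|_\infty^2\tau}\big)^{1/2}.
\]
Thus $t\mapsto Z_\tau(tf)$ is analytic and bounded in $L^4(\PP_x)$ on a disc of radius $c'/\|f\|_\infty$, uniformly in $x$.

The last lemma bounds a martingale at the times when the path is near a given point. It is a stochastic form of Hardy's inequality.

\begin{lemma}\label{hardy}
Let $d\ge3$, $0<\eta\le1/2$ and $\alpha=d-2+\eta$. Let $\tau$ be the exit time from $U_L$, and let $N_t=\int_0^tn_s\cdot d\omega_s$ with $\E_0\int_0^\tau|n_t|^2dt<\infty$. For all Borel $v\ge0$,
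\[
\E_0\int_0^\tau N_t^2v(\omega_t)dt\le C(d,\eta,L)\int_{U_L}v(y)\,\E_0\int_0^\tau|n_t|^2|\omega_t-y|^{-\alpha}dt\,dy .
\]
\end{lemma}

\begin{proof}
By localisation we may assume that $\tau$ and $N$ are bounded. For $\Phi\ge0$ of class $C^2$, It\^o's formula for $N_t^2\Phi(\omega_t)$ gives
\begin{equation}\label{ito}
\E_0\int_0^\tau N^2\big(-\tfrac12\Delta\Phi\big)dt\le\E_0\int_0^\tau\big(|n|^2\Phi+2|N||n||\nabla\Phi|\big)dt .
\end{equation}
First take $\Phi=s^{-k}$, where $s=(|\cdot-y|^2+\epsilon^2)^{1/2}$ and $k=d-2-\eta>0$. Then $-\Delta\Phi\ge k\eta s^{-k-2}$ and $|\nabla\Phi|\le ks^{-k-1}$. We have
\[
2|N||n||\nabla\Phi|\le\frac{k\eta}4N^2s^{-k-2}+\frac{4k}\eta|n|^2s^{-k},
\]
and the first term can be absorbed in the left side of \eqref{ito}. Let $\epsilon\to0$. With $r=|\omega_t-y|$ this yields
\begin{equation}\label{h1}
\E_0\int_0^\tau N^2r^{-d+\eta}dt\lesssim\E_0\int_0^\tau|n|^2r^{2-d+\eta}dt .
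\end{equation}
Next let $0\le v\in C_c^\infty(U_L)$, and let $\Phi$ be its Newtonian potential, normalised by $-\Delta\Phi/2=v$. Then $\Phi(\omega_t)\lesssim\int v(y)r^{2-d}dy$ and $|\nabla\Phi(\omega_t)|\lesssim\int v(y)r^{1-d}dy$. In \eqref{ito} use
\[
2|N||n|r^{1-d}\le N^2r^{-d+\eta}+|n|^2r^{-\alpha},
\]
and then \eqref{h1}. Since $r\le2L$, each remaining power of $r$ is $O(r^{-\alpha})$. This proves the lemma for smooth $v$. Both sides are integrals of $v$ against finite measures on $U_L$, so it holds for all Borel $v\ge0$.
\end{proof}

\end{document}
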